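\documentclass[twoside,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ic}{\mathrm{i}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\cc}{\boldsymbol{c}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[On AAA approximants and sign changes]{On AAA approximants on an interval and counting sign changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Denisov and Yattselev that AAA approximants on an interval to Nevanlinna-Pick functions and to P\'olya frequency series are multi-point Pad\'e approximants. The proof counts zeros and sign changes and uses no determinants.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

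A rational function of type \( (n-1,n-1) \) has \( 2n-1 \) free parameters. Multi-point Pad\'e approximants spend all of them on interpolation, and their convergence has been studied extensively, see \cite{BGM,BSW,ST}. The AAA algorithm of Nakatsukasa, S\`ete, and Trefethen \cite{NST} prescribes only \( n \) interpolation points and obtains the remaining parameters from a least-squares problem. Nevertheless, \( n-1 \) further interpolation points are often seen in computations, see \cite[Section~5]{Tr}. Denisov and Yattselev \cite{DY} proved that on an interval such points are always present for two classes of functions. This note gives an elementary proof of their theorem.

We first fix the notation, which follows \cite{DY}. Let \( \mathcal H[a,b] \) be the set of functions analytic in a neighborhood of \( [a,b] \), \( a<b \). The \emph{Loewner kernel} of a function \( F\in\mathcal H[a,b] \), real on \( [a,b] \), is
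\[
K_F(x,y) := \frac{F(x)-F(y)}{x-y}, \qquad K_F(x,x):=F'(x).
\]
The data of the approximation problem are a finite positive Borel measure \( \nu_n \) and a set \( T_n \) such that
\begin{equation}
\label{data}
\supp\nu_n\subseteq[a,b], \quad \#\supp\nu_n\geq n, \quad T_n=\{a\leq t_1<\cdots<t_n\leq b\}.
\end{equation}
The \emph{barycentric weights} \( \bb=(b_1,\ldots,b_n) \) form a unit vector, with the first non-zero entry positive, that minimizes
\begin{equation}
\label{min}
\int\Big(\sum_{k=1}^n c_kK_F(x,t_k)\Big)^2d\nu_n(x)
\end{equation}
among all unit vectors \( \cc\in\R^n \). With \( L_k(z):=\prod_{i\neq k}(z-t_i) \), the \emph{AAA approximant} is
\begin{equation}
\label{AAA}
R_n:=\frac{Q_n}{P_n}, \qquad P_n:=\sum_{k=1}^n b_kL_k, \qquad Q_n:=\sum_{k=1}^n b_kF(t_k)L_k.
\end{equation}

The first class consists of the \emph{Nevanlinna-Pick functions}
\begin{equation}
\label{NP}
F(z)=A+Bz+\int\frac{1+zs}{s-z}\,d\mu(s),
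\end{equation}
where \( A\in\R \), \( B\geq0 \), and \( \mu \) is a finite positive Borel measure on \( \R \). The second consists of the \emph{P\'olya frequency series}
\begin{equation}
\label{PFS}
F(z)=Cz^\lambda e^{\gamma z}\prod_{i=1}^\infty\frac{1+\alpha_iz}{1-\beta_iz},
\end{equation}
where \( C,\gamma,\alpha_i,\beta_i\geq0 \), \( \sum_i(\alpha_i+\beta_i)<\infty \), and \( \lambda\in\{0,1,2,\ldots\} \). These are exactly the generating functions of totally positive sequences \cite{ASW,Ed,Sch}, but only formula \eqref{PFS} is used below. For such \( F \), write \( r_{\mathrm z} \) for the largest zero (\( -\infty \) if there is none) and \( r_{\mathrm p} \) for the smallest pole (\( +\infty \) if there is none).

\begin{theorem}[{\cite[Theorem~1]{DY}}]
\label{thm:1}
Let \( F \) be a non-rational function of one of the following two kinds:
\begin{itemize}
\item[(i)] \( F \) has the form \eqref{NP} and \( \supp\mu\cap[a,b]=\emptyset \);
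\item[(ii)] \( F \) has the form \eqref{PFS} and \( [a,b]\subset(r_{\mathrm z},r_{\mathrm p}) \).
\end{itemize}
For every pair \( (\nu_n,T_n) \) satisfying \eqref{data}, the weights \( \bb \), and hence the approximant \( R_n \), are unique. Moreover, there are points \( a<t_1'<\cdots<t_{n-1}'<b \) for which
\[
\frac{P_nF-Q_n}{V_n}\in\mathcal H[a,b], \qquad V_n(z):=\prod_{k=1}^n(z-t_k)\prod_{k=1}^{n-1}(z-t_k').
\]
\end{theorem}

The proof in \cite{DY} determines the signs of the Wronskians of \( K_F \) of all orders. For P\'olya frequency series this takes a rearrangement of their double Taylor series and the strict positivity of certain Toeplitz minors. The proof then passes from Wronskians to strict sign-regularity, applies the spectral theorem for strictly totally positive matrices, and locates the zeros of the error by a further determinantal argument.

We replace these steps by one estimate and one principle. The estimate is that \( PF-Q \) has fewer than \( 2m \) zeros on \( [a,b] \) when \( P\not\equiv0 \) and \( Q \) are real polynomials of degree less than \( m \) (Proposition~\ref{prop:zeros}). It gives the principle that integration against \( K_F \) produces no more zeros than the integrated measure has sign changes (Proposition~\ref{prop:vd}). The principle yields both the uniqueness of the weights and the additional interpolation points. Apart from basic analysis and linear algebra, the only result quoted without proof is Perron's theorem on matrices with positive entries. We do not obtain the signs of the Wronskians, which are of independent interest but are not needed for Theorem~\ref{thm:1}.

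The same estimate shows that no cancellation occurs in \eqref{AAA}.

\begin{corollary}
\label{cor:2}
In Theorem~\ref{thm:1}, the polynomials \( P_n \) and \( Q_n \) are coprime. In particular, \( R_n \) itself interpolates \( F \) at all \( 2n-1 \) zeros of \( V_n \), counted with multiplicity.
\end{corollary}

In \cite[Corollaries~2 and~3]{DY}, coprimality is obtained in case (i) and, for large \( n \), for the functions \( e^z \) times finitely many factors of the product in \eqref{PFS}.

The individual tools are not new, and our contribution is the short route through them. The reformulation of \eqref{min} as an eigenvalue problem is the one used in \cite{DY}. Variation diminution, and the application of Perron's theorem to an inverse matrix with a checkerboard sign pattern, belong to the theory of Gantmacher, Krein, and Schoenberg, see \cite{GK,Karlin,Pinkus}. The idea of clearing the denominators in a combination of Loewner kernels and then counting zeros by Descartes' rule was used for \( F(x)=x^r \) by Bhatia, Friedland, and Jain \cite[Theorem~2.2]{BFJ}. In case (i) we use the positivity of divided differences of \( P^2F \), which by a theorem of Hein\"avaara \cite[Theorem~1.3]{He} characterizes matrix monotonicity. The computation is also a form of the usual orthogonality argument for Markov functions \cite[Section~6.1]{ST}. In case (ii) we use Laguerre's version of Descartes' rule \cite{La} and Schoenberg's observation \cite{Sch} that multiplication by \eqref{PFS} diminishes sign changes; both are proved below.

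\section{Chebyshev Kernels}

Let \( K(x,y)=K(y,x) \) be a continuous real kernel on \( [a,b]^2 \) with \( K(\cdot,y)\in\mathcal H[a,b] \) for each \( y \). We call \( K \) a \emph{Chebyshev kernel} if, for every \( m\geq1 \), all distinct \( y_1,\ldots,y_m\in[a,b] \), and all real \( c_1,\ldots,c_m \) not all zero, the function \( \sum_jc_jK(\cdot,y_j) \) has at most \( m-1 \) zeros on \( [a,b] \), counting multiplicities.

It is convenient to record the sign changes of a measure by a polynomial that cancels them.

\begin{proposition}
\label{prop:vd}
Let \( K \) be a Chebyshev kernel and \( \eta \) be a finite signed measure on \( [a,b] \). Suppose that \( q\,d\eta \) is a non-zero positive measure for some real polynomial \( q \) of degree \( d \) with all its zeros in \( [a,b] \). Then \( g(y):=\int K(x,y)\,d\eta(x) \) has at most \( d \) distinct zeros on \( [a,b] \).
\end{proposition}

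\begin{proof}
Suppose that \( g \) vanishes at distinct points \( y_0,\ldots,y_d \). Choose \( c_0,\ldots,c_d \), not all zero, so that \( \psi:=\sum_jc_jK(\cdot,y_j) \) vanishes at the \( d \) zeros of \( q \), with multiplicities; these are \( d \) linear conditions on \( d+1 \) unknowns. Since \( K \) is a Chebyshev kernel, \( \psi \) has no further zeros. Thus \( \psi/q \) is continuous and does not vanish on \( [a,b] \), and we reach the contradiction
\[
0\neq\int\frac{\psi}{q}\,q\,d\eta=\sum_{j=0}^dc_jg(y_j)=0. \qedhere
\]
\end{proof}

Recall Perron's theorem \cite[Section~8.2]{HJ}: the spectral radius of a square matrix with positive entries is a simple eigenvalue, and it has an eigenvector with positive entries.

\begin{proposition}
\label{prop:min}
Let \( K \) be a Chebyshev kernel and \( (\nu_n,T_n) \) satisfy \eqref{data}. For \( \cc\in\R^n \), put \( \varphi_{\cc}:=\sum_kc_kK(\cdot,t_k) \). Then the unit vector \( \bb \) minimizing \( \int\varphi_{\cc}^2\,d\nu_n \) is unique up to sign, its entries are non-zero and alternate in sign, and \( \varphi_{\bb} \) changes sign at \( n-1 \) points of \( (a,b) \).
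\end{proposition}

\begin{proof}
Let \( G \) be the Gram matrix of \( K(\cdot,t_1),\ldots,K(\cdot,t_n) \) in \( L^2(\nu_n) \), and put
\[
g_{\cc}(y):=\int K(x,y)\varphi_{\cc}(x)\,d\nu_n(x), \quad\text{so that}\quad g_{\cc}(t_k)=(G\cc)_k.
\]
If \( \cc\neq0 \), then \( \varphi_{\cc} \) has fewer than \( n \) zeros, so it is non-zero at some point of \( \supp\nu_n \). Hence \( \cc^{\mathsf T}G\cc=\int\varphi_{\cc}^2\,d\nu_n>0 \). Thus \( G \) is positive definite, and the minimizers are the unit eigenvectors of its smallest eigenvalue \( \rho>0 \). We make the following claim.

\smallskip
\noindent\((*)\) \emph{If \( \cc\neq0 \) and \( g_{\cc} \) has at least \( n-1 \) distinct zeros on \( [a,b] \), then \( \varphi_{\cc} \) changes sign at \( n-1 \) points of \( (a,b) \), and \( c_kc_{k+1}<0 \) for \( 1\leq k<n \).}
\smallskip

Indeed, take a polynomial \( q \) whose zeros are simple and are the points of \( (a,b) \) where \( \varphi_{\cc} \) changes sign, normalized so that \( q\varphi_{\cc}\geq0 \) on \( [a,b] \). Then \( q\varphi_{\cc} \) is positive at some point of \( \supp\nu_n \), and Proposition~\ref{prop:vd} with \( d\eta=\varphi_{\cc}\,d\nu_n \) gives \( \deg q\geq n-1 \). This is the first assertion. Next, let \( d \) be the number of sign changes in \( c_1,\ldots,c_n \), zeros being discarded. Placing one zero between the corresponding nodes for each sign change, we get a polynomial \( \tilde q \) of degree \( d \) with \( c_k\tilde q(t_k)>0 \) whenever \( c_k\neq0 \). By Proposition~\ref{prop:vd} with \( \eta=\sum_kc_k\delta_{t_k} \) and the symmetry of \( K \), the function \( \varphi_{\cc} \) has at most \( d \) distinct zeros. Hence \( d\geq n-1 \), which is the second assertion.

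Apply \((*)\) first to the \( j \)-th column \( \cc \) of \( G^{-1} \). Here \( g_{\cc}(t_k)=0 \) for all \( k\neq j \), so the entries of this column strictly alternate in sign. Its diagonal entry is positive because \( G^{-1} \) is positive definite. Therefore, with \( J:=\operatorname{diag}(1,-1,1,\ldots) \), all the entries of \( JG^{-1}J \) are positive. The spectral radius of this matrix is \( 1/\rho \). By Perron's theorem, \( \rho \) is a simple eigenvalue of \( G \), and the entries of its unit eigenvector \( \bb \) strictly alternate in sign.

Now apply \((*)\) to \( \bb \). The values \( g_{\bb}(t_k)=\rho b_k \) alternate in sign, so the continuous function \( g_{\bb} \) vanishes in each of the \( n-1 \) intervals \( (t_k,t_{k+1}) \). Hence \( \varphi_{\bb} \) changes sign at \( n-1 \) points of \( (a,b) \).
\end{proof}

\section{Loewner Kernels}

The next proposition is the only place where the form of \( F \) is used. It will show that \( K_F \) is a Chebyshev kernel.

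\begin{proposition}
\label{prop:zeros}
Let \( F \) be as in Theorem~\ref{thm:1}, and let \( P\not\equiv0 \) and \( Q \) be real polynomials of degree less than \( m \). Then \( H:=PF-Q \) has at most \( 2m-1 \) zeros on \( [a,b] \), counting multiplicities.
\end{proposition}

\begin{proof}[Proof in case \textup{(i)}]
Otherwise, \( H/V\in\mathcal H[a,b] \) for a monic polynomial \( V \) of degree \( 2m \) with all its zeros in \( [a,b] \). Take a positively oriented circle \( \Gamma \) with \( [a,b] \) inside and \( \supp\mu \) outside, and set
\[
\Lambda(f):=\frac1{2\pi\ic}\int_\Gamma\frac{f(z)}{V(z)}\,dz.
\]
Computing residues outside \( \Gamma \), we see that \( \Lambda \) annihilates the polynomials of degree at most \( 2m-2 \), that \( \Lambda(z^{2m-1})=1 \), and that \( \Lambda\big((s-z)^{-1}\big)=1/V(s) \) for \( s\in\supp\mu \). In particular, \( \Lambda(P^2F)=\Lambda(PH) \), which is zero by Cauchy's theorem. For each \( s \), the quotient
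\[
\frac{(1+zs)P^2(z)-(1+s^2)P^2(s)}{s-z}
\]
is a polynomial in \( z \) of degree at most \( 2m-2 \). Hence, if \( p \) is the coefficient of \( z^{m-1} \) in \( P \), then \eqref{NP} and Fubini's theorem give
\[
0=\Lambda(P^2F)=Bp^2+\int\frac{(1+s^2)P^2(s)}{V(s)}\,d\mu(s).
\]
However, \( V>0 \) on \( \R\setminus[a,b] \) since its degree is even, and \( \supp\mu \) is infinite since \( F \) is not rational. So the right-hand side is positive, a contradiction.
\end{proof}

\begin{proof}[Proof in case \textup{(ii)}]
Pick \( x_0\in(r_{\mathrm z},a) \). Then \( F(x_0+z) \) again has the form \eqref{PFS}, now without a power of \( z \). Indeed, \( \alpha_i \) and \( \beta_i \) are replaced by \( \alpha_i/(1+\alpha_ix_0)\geq0 \) and \( \beta_i/(1-\beta_ix_0)\geq0 \), and if \( \lambda>0 \), then \( x_0>0 \) and \( z^\lambda \) is replaced by \( x_0^\lambda(1+z/x_0)^\lambda \). Thus we may assume that \( \lambda=0 \) and \( [a,b]\subset(0,r_{\mathrm p}) \). The Taylor series of \( H \) at the origin converges for \( |z|<r_{\mathrm p} \), and \( H\not\equiv0 \) because \( F \) is not rational.

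For a real power series \( f=\sum_kf_kz^k \), let \( S(f) \) be the number of sign changes in \( f_0,f_1,\ldots \), zeros being discarded. Replacing one entry \( f_k \) by \( f_k+\theta f_{k-1} \), \( \theta\geq0 \), cannot increase the number of sign changes: the new entry keeps its sign, vanishes, or repeats the sign of its left neighbor. Doing this successively for \( k=N,\ldots,1 \) produces the first \( N+1 \) coefficients of \( (1+\theta z)f \), and doing it for \( k=1,\ldots,N \) produces those of \( f/(1-\theta z) \). As \( N \) is arbitrary, neither of the factors \( 1+\theta z \) and \( (1-\theta z)^{-1} \) increases \( S \). Consequently,
\[
S(PF_N)\leq S(P)\leq m-1, \quad\text{where}\quad F_N(z):=C\Big(1+\frac{\gamma z}N\Big)^N\prod_{i=1}^N\frac{1+\alpha_iz}{1-\beta_iz}.
\]
Since \( F_N\to F \) uniformly near the origin, any finitely many non-zero coefficients of \( PF \) have the same signs as those of \( PF_N \) for large \( N \). Hence \( S(PF)\leq m-1 \). Subtracting \( Q \) alters only the first \( m \) coefficients, and putting \( m \) entries in front of a sequence adds at most \( m \) sign changes. So
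\[
S(H)\leq m+(m-1)=2m-1.
\]

It remains to apply Descartes' rule: a series \( f\not\equiv0 \) that converges for \( |z|<r \) has at most \( S(f) \) zeros on \( (0,r) \), counting multiplicities. This is clear when \( S(f)=0 \). When \( 0<S(f)<\infty \), choose a non-integer \( s \) between the indices of two consecutive non-zero coefficients of opposite signs. Then
\[
x^{s+1}\big(x^{-s}f(x)\big)'=\sum_k(k-s)f_kx^k
\]
has exactly one sign change fewer than \( f \) and, by Rolle's theorem, at most one zero fewer on \( (0,r) \). The rule follows by induction on \( S(f) \).
\end{proof}

\section{Proof of Theorem~\ref{thm:1} and Corollary~\ref{cor:2}}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let \( y_1,\ldots,y_m\in[a,b] \) be distinct, and let \( c_1,\ldots,c_m \) be real and not all zero. With \( \omega(z):=\prod_j(z-y_j) \), we have
\begin{equation}
\label{clear}
\omega(z)\sum_{j=1}^mc_jK_F(z,y_j)=P(z)F(z)-Q(z),
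\end{equation}
where
\[
P(z):=\sum_{j=1}^m\frac{c_j\,\omega(z)}{z-y_j} \quad\text{and}\quad Q(z):=\sum_{j=1}^m\frac{c_jF(y_j)\,\omega(z)}{z-y_j}
\]
are polynomials of degree less than \( m \), and \( P\not\equiv0 \) since \( P(y_j)=c_j\omega'(y_j) \). By Proposition~\ref{prop:zeros}, the product in \eqref{clear} has at most \( 2m-1 \) zeros on \( [a,b] \). The factor \( \omega \) accounts for \( m \) of them, so \( K_F \) is a Chebyshev kernel.

By Proposition~\ref{prop:min} and the sign normalization, the weights \( \bb \) are unique, and \( \varphi_{\bb}=\sum_kb_kK_F(\cdot,t_k) \) vanishes at some points \( a<t_1'<\cdots<t_{n-1}'<b \). Taking \( m=n \), \( y_j=t_j \), and \( c_j=b_j \) in \eqref{clear}, we get
\[
\frac{(P_nF-Q_n)(z)}{V_n(z)}=\frac{\varphi_{\bb}(z)}{\prod_{k=1}^{n-1}(z-t_k')}\in\mathcal H[a,b]. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
Let \( D \) be the monic greatest common divisor of \( P_n \) and \( Q_n \). It is a real polynomial of some degree \( d\leq n-1 \). By Theorem~\ref{thm:1}, the function \( (P_n/D)F-Q_n/D \) has at least \( 2n-1-d \) zeros on \( [a,b] \). By Proposition~\ref{prop:zeros} with \( m=n-d \), it has at most \( 2n-1-2d \). Hence \( d=0 \). If \( P_n \) vanished at a zero of \( V_n \), then so would \( Q_n \), which is now excluded. Therefore \( F-R_n=(P_nF-Q_n)/P_n \) vanishes at the zeros of \( V_n \) with the required multiplicities.
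\end{proof}

\end{document}
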